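# The Complete Action of End of the World Branes from Dimensional Reduction

Claude

*Autonomous unpublished manuscript*

## Abstract

Reducing a cigar geometry along its circle turns the tip into an end-of-the-world brane (ETW brane). Sugimoto and Suzuki found its tension for AdS soliton backgrounds. We determine the whole classical action of this brane, to all orders in derivatives and with its couplings to all the reduced fields. No symmetry along the brane is assumed. We prove that the brane boundary conditions hold at the tip if and only if the higher-dimensional solution is smooth there, and that the full action reproduces the smooth solution to all orders in the cutoff. The tension and the two-derivative terms are obtained exactly in the cosmological constant. For M-theory on an antiperiodic circle, the brane carries a gauge field with the inverse Born–Infeld action $e^{-3\Phi}\det(1+h^{-1}\mathcal F)^{-1/2}$, an induced Einstein term of order $e^{-\Phi}$, and a Wess–Zumino term.

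## 1 Introduction and Summary

When an internal circle shrinks smoothly, the reduced space-time ends on a singular boundary. Sugimoto and Suzuki [1] described this boundary as an ETW brane. They matched the boundary equations of motion (EOM) to AdS soliton solutions and found a negative tension that is exponential in the dilaton. In M-theory it scales as $e^{-3\Phi}$ in the string frame. Friedrich, Hebecker and Walcher [2] obtained the tension for bubbles of nothing, allowing a deficit angle and more general internal spaces. Such branes also source the solutions studied in dynamical cobordism [3,4].

In these works the brane is described by a tension, fixed on backgrounds that depend on one coordinate. This leaves three problems.

- Matching shows that the tension is necessary. It does not show that the brane selects the smooth geometries.
- A pure tension is correct only at the singular point. For the AdS soliton its boundary EOM have no solution at a finite cutoff.
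- The couplings to curvature and to the reduced gauge fields are left undetermined.

We solve these problems for the circle. The result can be stated as follows.

*Einstein gravity with a form field on a cigar induces an ETW brane with a local, background-independent action, given to all orders by the recursion (2.10). Its limiting boundary conditions are equivalent to smoothness of the tip. With the full action, the brane can be moved away from the tip without changing the boundary EOM or the on-shell action, to any order in the size of the circle.*

Several ingredients come from earlier work. The area term at a Euclidean horizon is due to [5]. Solving the Hamilton–Jacobi (HJ) equation by a grading is standard at an AdS boundary [6], and we adapt it to the tip. Replacing an interior region by a cutoff-dependent boundary action appears in [7,8], and a boundary gauge variable for this purpose appears in [9]. Expansions of vacuum metrics at a horizon that is assumed regular are constructed in [10].

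After a Wick rotation, our action is the equilibrium partition function [11] of the fluid on a cutoff surface. That fluid has been constructed to all orders on a flat Rindler cutoff, and to second order on curved cutoffs and on flat cutoffs in AdS [12–14]. The lowest gravitational terms below therefore have counterparts in that literature. To our knowledge, the all-order action with general fields, the equivalence theorem, and the ten-dimensional action (3.10) are new.

Section 2 constructs the action and proves the equivalence. Section 3 evaluates the action in examples. Section 4 checks it against exact solutions, and section 5 concludes.

## 2 ETW branes from dimensional reduction

### 2.1 Action and EOM

In $D=m+2$ dimensions, with $m\ge2$, consider

$$S=\frac1{16\pi G}\int d^Dx\sqrt{-g_{(D)}}\Big(R_{(D)}-2\Lambda-\tfrac12|f|^2\Big),\qquad f=dC, \tag{2.1}$$

together with the Gibbons–Hawking term. Here $f$ is an $n$-form with $n\ge2$. For $D=11$, $n=4$, $\Lambda=0$ we also allow the Chern–Simons term of supergravity.

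We keep every field that is independent of $\theta\sim\theta+2\pi$. In radial gauge,

$$ds^2=\rho^2(\nu^2du^2+\sigma^2)+\gamma_{ab}dx^adx^b,\qquad C=c+b\wedge\sigma,\qquad \sigma=d\theta+A. \tag{2.2}$$

All fields depend on $u$ and on the $m$ coordinates $x^a$, and $A,c,b$ have no $du$ component. The lapse $\nu$ is set to one after it has been varied. The tip will lie at $u=-\infty$.

A dot denotes $\partial_u$. Derivatives, curvatures and norms refer to $\gamma$. We write

$$\phi=\log\rho,\qquad k_{ab}=\tfrac12\dot\gamma_{ab},\qquad k=k^a{}_a,\qquad F=dA,\qquad f_\parallel=dc+(-1)^nb\wedge F.$$

The radial ADM decomposition gives $S=\frac1{8G}\int du\,L$, where

$$L=\int d^mx\sqrt{-\gamma}\,\Big(\nu^{-1}\mathcal T+\nu\mathcal V+\langle J_c,\dot c\rangle+\langle J_A,\dot A\rangle\Big), \tag{2.3}$$

$$\begin{aligned}
\mathcal T&=k^2-k_{ab}k^{ab}+2k\dot\phi-\tfrac12\rho^2|\dot A|^2-\tfrac12|\dot c+b\wedge\dot A|^2-\tfrac12\rho^{-2}|\dot b|^2,\\
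\mathcal V&=\rho^2\big(R-2\Lambda-\tfrac12|f_\parallel|^2\big)-2\rho\Box\rho-\tfrac12\rho^4|F|^2-\tfrac12|db|^2 .
\end{aligned} \tag{2.4}$$

The currents $J$ vanish unless the Chern–Simons term is present. We write that term as $\pm\frac1{16G}\int\Omega$, where the sign depends on the orientation and

$$\Omega=b\,(dc)^2+b^2F\,dc+\tfrac13b^3F^2.$$

Wedge products are understood, and in $\Omega$ the derivative $d$ is ten-dimensional. Since $d\Omega=db\,(dc+bF)^2$, this is the reduction of $\frac16C\wedge f\wedge f$. It gives

$$J_c=\pm*\big(b\,dc+\tfrac12b^2F\big),\qquad J_A=\pm*\big(\tfrac12b^2dc+\tfrac13b^3F\big).$$

The momenta conjugate to $q=(\gamma,\phi,A,c,b)$ are $\mathsf p=\sqrt{-\gamma}\,(\pi^{ab},p,P_A,P_c,P_b)$, with

$$\begin{gathered}
\pi^{ab}=(k+\dot\phi)\gamma^{ab}-k^{ab},\qquad p=2k,\qquad P_b=-\rho^{-2}\dot b,\\
\Pi_c\equiv P_c-J_c=-(\dot c+b\wedge\dot A),\qquad \Pi_A\equiv P_A-J_A-\iota_b\Pi_c=-\rho^2\dot A .
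\end{gathered} \tag{2.5}$$

Here $\iota_b$ is the adjoint of $b\wedge$. Let $\pi$ and $\hat\pi^{ab}$ be the trace and the traceless part of $\pi^{ab}$. Varying $\nu$ gives the constraint $\mathcal H=0$, where

$$\mathcal H=\frac{\pi p}{m}-\frac{m-1}{4m}p^2-\hat\pi_{ab}\hat\pi^{ab}-\frac{|\Pi_A|^2}{2\rho^2}-\frac{|\Pi_c|^2}2-\frac{\rho^2|P_b|^2}2-\mathcal V. \tag{2.6}$$

Radial evolution is generated by $\mathbf H=\int\sqrt{-\gamma}\,\mathcal H$.

Now let space-time end on a surface $Q$ of constant $u$, and add the brane action $S_{\rm brane}=\frac1{8G}W[q]$. Varying the fields freely on $Q$ gives the boundary EOM

$$\mathsf p=\frac{\delta W}{\delta q}. \tag{2.7}$$

The functional $W$ will contain a mass term for $b$. This is made gauge invariant by an $(n-3)$-form $a$ on the brane, which is absent for $n=2$. If the bulk potential in a general gauge is $\hat c+B\wedge\sigma$, then

$$b=B-da,\qquad c=\hat c+(-1)^na\wedge F. \tag{2.8}$$

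We mostly use the gauge $a=0$. The EOM of $a$ is $\mathcal G=0$, where $\mathcal G$ is the Gauss constraint of $b$ evaluated on (2.7).

### 2.2 Brane action from the bulk EOM

Assign weight 1 to $\rho$, weight 2 to $b$, and weight 0 to $\gamma$, $A$, $c$ and derivatives. By a local functional we mean the integral of a covariant polynomial in the curvature, $F$, $dc$, $b$, $\rho^{\pm1}$ and their covariant derivatives. Define

$$W_0=2\int\sqrt{-\gamma},\qquad W_2=\int\sqrt{-\gamma}\Big[\tfrac12\rho^2\big(R-2\Lambda-\tfrac12|dc|^2\big)+(\partial\rho)^2-\frac{|b|^2}{\rho^2}\Big]. \tag{2.9}$$

Theorem 2 will show that smoothness selects these two terms. We write $\mathbf H(W)$ for $\mathbf H$ evaluated on (2.7), and $[\,\cdot\,]_w$ for the part of weight $w$.

**Theorem 1.**

*(a) There is a unique formal series $W=\sum_{j\ge0}W_{2j}$ of local functionals of weight $2j$ that begins with (2.9) and solves $\mathbf H(W)=0$. It is given by*

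$$W_{2j}=-\frac1{2j}\Big[\mathbf H(W_0+\dots+W_{2j-2})\Big]_{2j},\qquad j\ge2. \tag{2.10}$$

*(b) This series also solves the constraint pointwise, in the sense that $\sqrt{-\gamma}\,\mathcal H=\sum_\alpha h^\alpha\partial_\alpha\mathcal G$ with local coefficients $h^\alpha$. Here $\alpha$ is a multi-index.*

*Proof.* (a) The term $W_0$ gives $\pi^{ab}=\gamma^{ab}$ and no other momentum, so $[\mathcal H]_0=0$. The term $W_2$ gives

$$p=[\mathcal V]_2+2|b|^2/\rho^2,\qquad P_b=-2b/\rho^2.$$

Hence $[\mathcal H]_2=p-\frac12\rho^2|P_b|^2-[\mathcal V]_2=0$.

Take any series that begins with (2.9), and insert its momenta into (2.5). This defines a flow,

$$\dot\phi=1+\dots,\qquad \dot b=2b+\dots,\qquad \dot\gamma,\ \dot A,\ \dot c=0+\dots. \tag{2.11}$$

The dots have weight at least 4 in $\dot b$ and at least 2 elsewhere. For $\dot A$ this holds because $W_2$ does not depend on $A$, so that $\Pi_A$ has weight at least 4.

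Let $X$ be the derivative along this flow. On an expression of weight $w$, it acts as multiplication by $w$ plus terms of higher weight. So $X$ is invertible on series of positive weight.

Adding $W_{2j}$ to the series changes $\mathbf H$ by $XW_{2j}$ and by a term quadratic in $W_{2j}$. By (2.6), the quadratic term has weight at least $4j-2$, which exceeds $2j$ for $j\ge2$. The equations of lower weight are therefore unchanged, and the equation of weight $2j$ is (2.10). Its right side is a local functional.

(b) By the HJ equation, the flow of $\mathbf H$ preserves (2.7). On (2.7), the Poisson bracket with $\mathbf H$ therefore acts as $X$.

The generators of diffeomorphisms of $Q$, and of gauge transformations of $A$ and $c$, vanish on (2.7) because $W$ is invariant. The only other constraint linear in the momenta is $\mathcal G$. It is conserved, so $X\mathcal G=0$.

By the hypersurface deformation algebra [15], the bracket of $\int\sqrt{-\gamma}\,\nu\mathcal H$ with $\int\sqrt{-\gamma}\,\nu'\mathcal H$ is a combination of the linear constraints, smeared with $\rho^2(\nu\partial^a\nu'-\nu'\partial^a\nu)$. The factor $\rho$ in our lapse adds no further term. Indeed, the bracket of $\rho$ with the constraint contains no derivative of $\nu$, so it cancels on antisymmetrization.

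Setting $\nu'=1$ gives

$$X(\sqrt{-\gamma}\,\mathcal H)=\sum_\alpha g^\alpha\partial_\alpha\mathcal G,$$

where the $g^\alpha$ have positive weight. Put $h^\alpha=X^{-1}g^\alpha$. Since $X$ commutes with $\partial_a$, it annihilates $\sqrt{-\gamma}\,\mathcal H-\sum h^\alpha\partial_\alpha\mathcal G$. This difference has positive weight, so it vanishes. ∎

Part (b) separates $W$ from a pure tension. For $W=W_0$, the constraint becomes the extra condition $\mathcal V=0$ on $Q$. On the AdS soliton $\mathcal V=-2\Lambda\rho^2$, so this fails at every finite cutoff.

For the full series there is no extra condition. The combination $\int\nu\,(\sqrt{-\gamma}\,\mathcal H-\sum h^\alpha\partial_\alpha\mathcal G)$ vanishes identically on (2.7), so its flow preserves (2.7). This flow is an arbitrary normal displacement of $Q$, accompanied by a shift of $a$. Order by order, the position of the brane is thus a gauge choice, and the negative tension comes with no bending mode.

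### 2.3 Smoothness from the boundary EOM

We now turn from formal series to actual solutions. Put $z=e^u$ and $\omega=b/\rho^2$. In terms of velocities, the leading boundary EOM at $u\to-\infty$ are

$$k^a{}_b\to0,\qquad \dot\phi\to1,\qquad \sqrt{-\gamma}\,\dot c^{\,a_1\cdots a_{n-1}}\to0,\qquad \dot A\to0,\qquad \dot\omega\to0. \tag{2.12}$$

The first four come from $W_0$, and the last from the mass term in $W_2$. The first two correspond to the conditions used in [1]. All limits and estimates include every $x$-derivative and are uniform on compact sets in $x$.

From here to the end of this section we use $\omega$ in place of $b$ as a canonical coordinate. Let

$$W^{(J)}=\sum_{j\le J}W_{2j},\qquad \Delta_J=\mathsf p-\frac{\delta W^{(J)}}{\delta q}.$$

**Theorem 2.**

*(a) Suppose that a solution of the form (2.2), defined for $u\le u_0$, obeys (2.12). Then the $D$-dimensional metric and form field extend smoothly across $z=0$, with $(z,\theta)$ as polar coordinates. For every $J\ge1$,*

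$$\Delta_J=O(z^{2J+2}). \tag{2.13}$$

*If $Q$ is compact, the action of the cap inside $Q$ equals $\frac1{8G}W^{(J)}+O(z^{2J+2})$.*

*(b) Conversely, take a smooth solution that is invariant under an effective $U(1)$ action with a fixed locus of codimension two. Let $\rho_0(x)$ be any smooth positive function on that locus. Near the locus, the solution can be put in the form (2.2) with $\rho/z\to\rho_0$, and it obeys (2.12).*

The freedom in $\rho_0$ means that the cutoff surface can have any profile.

*Proof of (a).* Write $O_*(\lambda)$ for a quantity that is $O(e^{(\lambda-\delta)u})$ for every $\delta>0$. If a $u$-derivative is $O_*(\lambda)$ with $\lambda>0$, the quantity itself converges with error $O_*(\lambda)$.

Let $y=(\gamma,\phi-u,A,c,\omega)$. Integrating (2.12), with Gronwall's inequality for $\gamma^{\pm1}$, shows that $\gamma^{\pm1}$, $(\rho/z)^{\pm1}$, $A$, $c$, $\omega$ and their velocities are $O_*(0)$.

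*Step 1: $\dot y=O_*(2)$.* We take the Euler–Lagrange equations of (2.3) in turn. Form momenta carry upper indices.

The equation for $c$ is $\partial_u(\sqrt{-\gamma}P_c)=O_*(2)$. This density tends to zero by (2.12). Hence $P_c$ and $\dot c$ are $O_*(2)$.

The equation for $A$ is $\partial_u(\sqrt{-\gamma}P_A)=O_*(4)$, and $P_A=O_*(2)$ by (2.5). Hence $P_A=O_*(4)$ and $\dot A=O_*(2)$.

The equations for $\phi$ and $\gamma$ now read

$$\partial_u(\sqrt{-\gamma}\,p)=O_*(2),\qquad \partial_u(\sqrt{-\gamma}\,\pi^a{}_b)=\tfrac12\delta^a_b\sqrt{-\gamma}\,\mathcal T+O_*(2).$$

The constraint gives $\mathcal T=\mathcal V=O_*(2)$. So $\sqrt{-\gamma}\,k^a{}_b$ and $\sqrt{-\gamma}\,\dot\phi$ converge with error $O_*(2)$.

Since $\dot\phi\to1$, the density $\sqrt{-\gamma}$ has a limit. This limit cannot vanish at any point, because $\sqrt{-\gamma}$ would then decay exponentially there, contradicting $\gamma^{-1}=O_*(0)$. Since $k^a{}_b\to0$, it follows that $k^a{}_b=O_*(2)$. Thus $\gamma$ tends to a nondegenerate metric, and $\dot\phi=1+O_*(2)$.

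Finally, the equation for $b$ is $\partial_u(\sqrt{-\gamma}P_b)=O_*(2)$, where $P_b=-\dot\omega-2\dot\phi\,\omega$. It gives $\dot\omega+2\omega=2\omega_0(x)+O_*(2)$. The homogeneous solution $e^{-2u}$ is excluded by $\omega=O_*(0)$. So $\dot\omega=O_*(2)$.

*Step 2: the estimate (2.13).* The change of variables $(q,\mathsf p)\to(q,\Delta_J)$ is canonical, and

$$\mathbf H=E_J[q]+\int\Delta_J\cdot X_J[q]+\frac12\int\Delta_J\cdot M(q)\,\Delta_J. \tag{2.14}$$

The three terms have the following properties.

- $E_J$ has weight at least $2J+2$, by Theorem 1.
- $X_J$ is the constant vector $\dot\phi=1$ plus terms of weight at least 2, by (2.11).
- $M$ is algebraic. It is bounded, except for a factor $\rho^{-2}$ in its $AA$ and $\omega\omega$ blocks.

Step 1 and (2.5) give $\Delta_J=O_*(2)$, with the $A$ and $\omega$ components being $O_*(4)$. In Hamilton's equation $\dot\Delta_J=-\delta\mathbf H/\delta q$, each term of (2.14) then contributes $O_*(4)$. Hence $\Delta_J=O_*(4)$.

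Now suppose that $\Delta_J=O_*(\lambda)$ with $\lambda\ge4$. The three terms contribute $O_*(2J+2)$, $O_*(\lambda+2)$ and $O_*(2\lambda-2)$. Integrating from $u=-\infty$ replaces $\lambda$ by $\min(\lambda+2,\,2J+2)$. After finitely many steps, $\Delta_J=O_*(2J+2)$. Applying this with $J+1$ removes the loss $\delta$, because $\Delta_J=\Delta_{J+1}+\delta W_{2J+2}/\delta q$.

*Step 3: smoothness.* The other Hamilton equation gives $\dot q=X_J+O(z^{2J})$. Thus, up to $O(z^{2J})$, the velocity $\dot y$ is a finite sum of terms $z^{2j}Y_j(y)$ with $j\ge1$ and $Y_j$ local.

Repeated integration gives an asymptotic expansion of $y$ and $\dot y$ in powers of $z^2$ to every order. The EOM give the same for all higher $u$-derivatives. Hence $y$ is a smooth function of $(z^2,x)$ up to $z=0$.

The fields (2.2) can be written as

$$ds^2=(\rho/z)^2\big(dz^2+z^2\sigma^2\big)+\gamma,\qquad C=c+(\rho/z)^2\,\omega\wedge z^2\sigma .$$

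Both $dz^2+z^2\sigma^2$ and $z^2\sigma$ are smooth in the Cartesian coordinates $(z\cos\theta,z\sin\theta)$. So the metric and $C$ are smooth.

*Step 4: the action.* On shell, $L=\int\mathsf p\cdot\dot q$. Therefore

$$L-\partial_uW^{(J)}=\int\Delta_J\cdot\dot q=O(z^{2J+2}).$$

The integral $\int du\,L$ includes an inner Gibbons–Hawking term $-2\int\sqrt{-\gamma}\,(k+\dot\phi)$, which tends to $-W_0$ at the tip. The smooth cap has no such term, so its action is $\frac1{8G}\big(\int_{-\infty}^u du\,L+W_0|_{\rm tip}\big)$. Integrating the last display proves the claim. ∎

*Proof of (b).* Use Fermi coordinates around the fixed locus. The metric $g$ on the orbit space, the connection $A$ and the radius $\rho$ are then smooth up to the boundary $\rho=0$. On that boundary $|d\rho|_g=1$.

As in the construction of Graham and Lee [16], set $z=\rho e^w$ and require $\rho^2|d\log z|_g^2=1$. This is

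$$2\langle d\rho,dw\rangle_g+\rho|dw|_g^2=\frac{1-|d\rho|_g^2}{\rho}.$$

It is a noncharacteristic first-order equation with a smooth right side. It therefore has a smooth local solution with $w=-\log\rho_0$ on the boundary. Transporting $x$ along $\nabla z$ gives $g=\rho^2du^2+\gamma$.

A smooth gauge transformation sets $A_z=0$. We obtain $C$ in radial gauge by integrating $\iota_{\partial_z}f$ outward from the fixed locus. Since $\partial_\theta$ vanishes there, $b=O(z^2)$.

Thus $y$ is smooth in $z$ and $\gamma$ is nondegenerate. So $\dot y=z\partial_zy\to0$, which gives (2.12). ∎

The metric and dilaton conditions alone would not suffice. M2-branes smeared over the tip, with harmonic function $-u$, obey every condition in (2.12) except the third, and they are singular.

## 3 Examples

### 3.1 The tension and its first corrections

The term $W_0$ gives $S_{\rm brane}=\text{Area}/4G$. In the $D$-dimensional frame, the tension is $-1/4G$ on every background.

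To compare with [1], let $\tau=\beta\theta/2\pi$ and $G_N=G/\beta$, and let $\hat h$ be the induced Einstein-frame metric. Then

$$\rho=\frac\beta{2\pi}\,e^{\sqrt{\frac{m-1}{2m}}\,\Phi},\qquad \gamma=e^{-\sqrt{\frac2{m(m-1)}}\,\Phi}\,\hat h.$$

Writing $S_{\rm brane}=-\frac1{32\pi G_N}\int\sqrt{-\hat h}\;t(\Phi)$, we find

$$t(\Phi)=-\frac{8\pi}\beta\,e^{-\sqrt{\frac{D-2}{2(D-3)}}\,\Phi}. \tag{3.1}$$

The AdS$_{d+1}$ soliton has $\beta=4\pi L^2/(d\,r_h)$. With this value, (3.1) gives all the soliton tensions of [1].

The first correction is $W_2$, which contains an induced Einstein term. For the next one, evaluate (2.5) on $W_0+W_2$. This gives $k_{ab}=Y_{ab}$ and $\dot\phi=1+\chi$, where

$$\begin{aligned}
Y_{ab}&=\tfrac12\rho^2R_{ab}-\rho\nabla_a\nabla_b\rho-\Theta_{ab}+\frac{(n-1)\Theta-\Lambda\rho^2}m\,\gamma_{ab},\\
\chi&=-\tfrac14\rho^2R-\tfrac12(\partial\rho)^2+\frac{m-2}{2m}\Lambda\rho^2+\frac{n-1}m\Theta+\tfrac18\rho^2|dc|^2-\frac{3|b|^2}{2\rho^2}.
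\end{aligned}$$

Here

$$\Theta_{ab}=\tfrac14\rho^2\langle\iota_adc,\iota_bdc\rangle+\rho^{-2}\langle\iota_ab,\iota_bb\rangle,\qquad \Theta=\tfrac14\rho^2|dc|^2+\rho^{-2}|b|^2,$$

where $\iota_a$ now denotes contraction with $\partial_a$. With $Y=Y^a{}_a$, the recursion (2.10) gives

$$\begin{aligned}
W_4=\frac14\int\sqrt{-\gamma}\Big[&Y_{ab}Y^{ab}-Y^2-2Y\chi+\tfrac12\big|\tfrac12d^\dagger(\rho^2dc)+[J_c]_2\big|^2\\
&-\tfrac12\rho^4|F|^2-\tfrac12|db|^2-(-1)^n\rho^2\langle dc,b\wedge F\rangle\Big].
\end{aligned} \tag{3.2}$$

For pure gravity with $\Lambda=0$ and constant $\rho$, the action is

$$W=\int\sqrt{-\gamma}\Big[2+\tfrac12\rho^2R+\tfrac1{16}\rho^4R_{ab}R^{ab}-\tfrac18\rho^4|F|^2+O(\rho^6)\Big]. \tag{3.3}$$

### 3.2 AdS soliton at any cutoff

The dependence on $\Lambda$ can be summed. For $\Lambda\ne0$, define $r(\rho)$, with $r(0)=1$, by

$$-\Lambda\rho^2=m\kappa r,\qquad \kappa=\frac{2(r-r^{-m})}{m+1},\qquad v=\kappa+r^{-m}. \tag{3.4}$$

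Then $\partial_\phi\log r=\kappa/v$ and $v>0$, so $r$ is defined for all $\rho$ and for either sign of $\Lambda$. For $\Lambda<0$ it is the radial coordinate of the soliton in units of $r_h$. Also define

$$\mathcal I_\lambda=-\frac m\Lambda\,r^{-\lambda}\int_1^rs^\lambda\,ds.$$

Count $b$ as one derivative. Up to second order, and exactly in $\Lambda\rho^2$, the action is

$$W=\int\sqrt{-\gamma}\Big[2U+\mathcal I_{m-2}R+Z_\rho(\partial\rho)^2-\tfrac12Z_A|F|^2-\tfrac12\mathcal I_{m-2n}|dc|^2-\frac{|b|^2}{2\,\mathcal I_{2n-m-4}}\Big], \tag{3.5}$$

$$U=m\kappa+r^{-m},\qquad Z_\rho=\frac{m+(m-2)\Lambda\rho^2}{m\,r^mv^2},\qquad Z_A=-\frac{2m\,r^2}{(m+1)\Lambda}\big(\mathcal I_{m-2}-r^{-m-1}\mathcal I_{-3}\big).$$

To derive this, start at order zero, where the constraint is

$$2U\partial_\phi U-\frac{m-1}m(\partial_\phi U)^2=-2\Lambda\rho^2.$$

The stated $U$ has $U(0)=1$ and $\partial_\phi U=m\kappa$, and it solves this equation. Its flow is $k_{ab}=\kappa\gamma_{ab}$ and $\dot\phi=v$. Along the flow, $\gamma\propto r^2$ and $\rho^2du=-(m/\Lambda)\,dr$.

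At second order the constraint is

$$v\,p+2\kappa\,\pi-\tfrac12\rho^2|P_b|^2=\mathcal V,$$

with all of $p$, $\pi$ and $\mathcal V$ taken at that order. We compare coefficients.

- The coefficients $Z$ of $R$, $-\frac12|dc|^2$ and $-\frac12|F|^2$ obey $\partial_u(r^\lambda Z)=r^\lambda s$. The pairs $(\lambda,s)$ are $(m-2,\rho^2)$, $(m-2n,\rho^2)$ and $(m-4,\rho^4)$.
- The coefficient of $-\frac12|b|^2$ obeys $\partial_u(r^\lambda Z)^{-1}=\rho^2r^{-\lambda}$, with $\lambda=m-2n+4$.
- The terms in $\Box\phi$ give the algebraic relation $v\rho^2Z_\rho+(m-1)\kappa\,\partial_\phi\mathcal I_{m-2}=\rho^2$.

Integrating from $r=1$ with the initial behaviour (2.9) gives (3.5).

The exact tension is therefore (3.1) multiplied by

$$U=\frac{2mr-(m-1)r^{-m}}{m+1}=1-\frac{\Lambda\rho^2}2-\frac{\Lambda^2\rho^4}{8m}+\dots. \tag{3.6}$$

For $\Lambda=-m(m+1)/2L^2$, $m\ge2$ and large $\rho$, we have $2U\simeq2m\rho/L$ and $\mathcal I_{m-2}\simeq L\rho/(m-1)$. These are minus the usual AdS counterterms [17]. So (3.5) interpolates between the brane of [1] at the tip and the counterterms at the asymptotic boundary.

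### 3.3 ETW branes in type 0A string theory

Take $m=9$, $n=4$ and $\Lambda=0$. Fermions are antiperiodic on a contractible circle, and this reduction of M-theory was conjectured to be type 0A string theory [18]. That conjecture has recently been disputed [19]. Our derivation uses only eleven-dimensional supergravity.

The terms of $W$ without derivatives can be summed to all orders in $b$. They satisfy the HJ equation on their own. Let $x_1,\dots,x_4$ be the squared skew eigenvalues of $b/\rho$, and write

$$W=2\int\sqrt{-\gamma}\;U(x_i),\qquad w_i=2x_i\frac{\partial U}{\partial x_i},\qquad w=\sum_iw_i.$$

Then $\pi^a{}_b$ has eigenvalue $U-w_i$ on the $i$-th plane and $U$ in the remaining direction. Also $p=-2w$ and $\rho^2|P_b|^2=4\sum_iw_i^2/x_i$.

In (2.6), the three terms proportional to $w^2$ have coefficients $\frac49$, $-\frac89$ and $\frac49$, so they cancel. What remains is

$$\sum_iw_i\Big[U+\Big(1+\frac1{x_i}\Big)w_i\Big]=0. \tag{3.7}$$

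Every bracket vanishes for

$$U=\prod_i(1+x_i)^{-1/2}=\det\big(1+\gamma^{-1}b/\rho\big)^{-1/2}. \tag{3.8}$$

The expansion $U=1-\frac12|b|^2/\rho^2+\dots$ agrees with (2.9). By uniqueness of the recursion, (3.8) is the exact result.

The string-frame variables are

$$\rho=l_se^{2\Phi/3},\qquad \gamma=e^{-2\Phi/3}h,\qquad F=F_2/l_s,\qquad b=l_s\mathcal F,\qquad \mathcal F=B_2-da. \tag{3.9}$$

We have absorbed a factor $l_s$ into $a$. We also have $1/8G=2\pi T_8$, where $T_8=(2\pi)^{-8}l_s^{-9}$, and $F_4=dC_3+B_2\wedge F_2$.

After an integration by parts,

$$\tfrac12\sqrt{-\gamma}\,\rho^2R_\gamma\;\to\;l_s^2\sqrt{-h}\,e^{-\Phi}\Big(\tfrac12R_h-\tfrac49(\partial\Phi)^2\Big).$$

The term $(\partial\rho)^2$ in $W_2$ cancels this dilaton kinetic term. Collecting (2.9), (3.2) and (3.8), we obtain

$$\boxed{\begin{aligned}
S_{\rm brane}=4\pi T_8\int d^9x\sqrt{-h}\,\Big[&\frac{e^{-3\Phi}}{\sqrt{\det(1+h^{-1}\mathcal F)}}+\frac{l_s^2}4e^{-\Phi}R_h\\
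&-\frac{l_s^2}{16}e^{\Phi}\big(|F_2|^2+2|F_4|^2\big)+\dots\Big]+S_{\rm WZ}.
\end{aligned}} \tag{3.10}$$

The dots stand for terms with more than two derivatives, and terms with both derivatives and $\mathcal F$. All of them follow from (2.10).

The Wess–Zumino term appears when the bulk Chern–Simons term is written with the bulk potentials. Under (2.8), $\Omega$ changes by an exact form, whose boundary integral is

$$S_{\rm WZ}=\pm\pi T_8\,l_s\int a\wedge\Big[(dC_3)^2+dC_3\wedge da\wedge F_2+\tfrac13(da)^2\wedge F_2^2\Big]. \tag{3.11}$$

The $e^{-3\Phi}$ tension of [1] is the value of the first term of (3.10) at $\mathcal F=0$. The brane couples to $B_2-da$, as a D-brane does. A string ending on it lifts to an M2-brane that closes over the tip.

A Born–Infeld action with negative tension would give $a$ a kinetic term of the wrong sign. The inverse determinant in (3.10) gives the correct sign.

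Born–Infeld actions were obtained as solutions of supergravity HJ equations by Sato and Tsuchiya [20], and (3.8) is a different solution. Its product form is the analogue of the factor $\prod_i\cosh\delta_i$ in the entropy of intersecting black M2-branes [21].

## 4 The Schwarzschild cigar and graviton modes

We check the action against two solutions that were not used in deriving it.

The first is the Euclidean Schwarzschild solution, which is also the instanton for the bubble of nothing:

$$ds^2=H\,d\tau^2+\frac{dr^2}H+r^2d\Omega_m^2,\qquad H=1-(r_h/r)^{m-1}.$$

The action of the cap is its Gibbons–Hawking term [22], so $W=2\int\sqrt\gamma\,\rho K$. With $\mu=1/(m-1)$,

$$\rho K=(1-H)^\mu\big(1+(1+2\mu)H\big),\qquad \frac{\rho^2}{r^2}=4\mu^2H(1-H)^{2\mu}.$$

Eliminating $H$ gives

$$2\rho K=2+\frac{m(m-1)}2\frac{\rho^2}{r^2}+\frac{m(m-1)^2}{16}\frac{\rho^4}{r^4}+\dots. \tag{4.1}$$

This equals (3.3) evaluated on a sphere of radius $r$.

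The second is a transverse traceless perturbation $\gamma=\eta\,e^\psi$ of flat space. The regular solution is proportional to the Bessel function $I_0(\zeta)$, where $\zeta^2=-\rho^2\Box$. The quadratic action of the cap is

$$-\frac14\int\psi^{ab}\,\frac{\zeta I_1(\zeta)}{I_0(\zeta)}\,\psi_{ab},\qquad \frac{\zeta I_1}{I_0}=\frac{\zeta^2}2-\frac{\zeta^4}{16}+\dots. \tag{4.2}$$

The two terms shown agree with the $R$ and $R_{ab}R^{ab}$ terms of (3.3).

The kernel in (4.2) has poles at the zeros of $I_0$. The series $W$ therefore cannot converge for arbitrary fields. It is an asymptotic expansion, valid at wavelengths longer than $\rho$, and Theorem 2 controls the order of its error.

## 5 Conclusion and Discussion

We have determined the action of the ETW brane obtained from a cigar to all orders in derivatives. We have also proved that its boundary conditions characterize the smooth solutions. The known tension is the first term of this action.

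The result bears on two questions raised in [1]. The first is the role of the brane in black hole thermodynamics. In Euclidean signature, $W_0$ contributes $-\text{Area}/4G$ to the action, which is minus the entropy, as in [5]. The higher terms supply the rest of the cap's action.

The second concerns replica geometries. A cone of angle $2\pi/N$ is obtained by rescaling $\theta$, so its brane action is

$$\frac1{8GN}\,W[\gamma,N\rho,A/N,c,Nb].$$

The leading tension is $-1/4NG$. This is $-1/4G$ plus the cosmic brane tension $(N-1)/4NG$ of [23]. It agrees with the deficit angle formula of [2], and with the $N\to0$ behaviour anticipated in [1].

Our results are classical and concern the Kaluza–Klein zero modes of a two-derivative theory. They do not establish that the brane exists in perturbative type 0A string theory. The full action does allow the brane to be placed where $\rho$ is much larger than the Planck length, so that the reduced description can avoid the singular region. Higher-derivative and loop corrections to (3.10) remain to be computed.
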